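# Learning High-dimensional Spatial Panel Networks from a Single Shift in Volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a large directed network with feedback can be identified, estimated and tested from outcome data without excluded instruments. One change of volatility regime is enough. Classical identification through heteroskedasticity needs the variance ratios of all $p$ shocks to be distinct, and with two regimes and no further structure, consistent estimation needs more than $p^2$ observations. Under the row-sum stability condition of spatial econometrics, only *linked* units need to differ. An estimator computed by linear programming has, in every row $j$ of the network $W$, an $\ell_1$ error of order at most $\sum_k\min\{|W_{jk}|,\sqrt{\log p/n}/\kappa_{jk}\}$, where $n$ is the number of periods and $\kappa_{jk}$ is the distance between the volatility responses of units $j$ and $k$. The bound assumes no eigenvalue gap, restricted eigenvalue condition or sparsity, and it is minimax optimal. We also construct simultaneous confidence intervals under temporal dependence. For a single link in a row with $s$ well-separated links, they are valid when $s\log p=o(\sqrt n)$, and this threshold is sharp for root-$n$ inference.

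*Keywords*: identification through heteroskedasticity, quadratic moments, minimax rates, simultaneous inference, spatial panel data

## 1 Introduction

The matrix of interactions among firms, regions or assets is seldom observed, and a growing literature estimates it from panel data; see Lam and Souza (2020), de Paula et al. (2019) and Juodis et al. (2026). Chernozhukov, Huang and Wang (2021), henceforth CHW, ask for more, namely confidence statements about the individual links. They obtain these from a Dantzig selector followed by a debiased GMM step, allowing a sparse deviation from a pre-specified network.

The difficulty in this program is identification. Each equation has $p-1$ endogenous regressors, and CHW assume instruments strong enough to satisfy a restricted eigenvalue type condition. Such instruments are often unavailable. If the errors are martingale differences and there are no covariates, then the outcomes are martingale differences too, so their lags are irrelevant. In their Appendix B, CHW point to quadratic moments as an alternative and leave the required identification condition open.

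In small systems the usual quadratic moments come from heteroskedasticity (Sentana and Fiorentini, 2001; Rigobon, 2003; Lewbel, 2012). A shock is identified if no other shock has a proportional variance path, and without further restrictions this is also necessary (Lanne et al., 2010; Milunovich, 2026). The requirement scales badly. With two regimes, $p$ variance ratios must share one interval, so near ties are unavoidable. For unstructured systems, Bi et al. (2026) prove that consistent recovery then requires $n/p^2\to\infty$, whatever the ratios are.

We show that this barrier disappears in a stable network. The only structural condition is the one that CHW impose for stationarity: absolute row sums are bounded below one. Cycles, negative links and dominant units are allowed. There are four contributions.

First, we prove a global identification inequality for quadratic moments (Theorem 3.1). Ties and near ties between unlinked units do not enter it. For example, a bipartite network of any size is identified when there are only two variance ratios, one for each side, and neither the ratios nor the sides are known.

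Second, although the moment problem is not convex, linear programming solves it to the required accuracy. The resulting estimator satisfies an oracle inequality for every stable network (Theorem 3.2), and the dimension enters only through $\log p$.

Third, we give simultaneous confidence intervals (Theorem 3.3). They need no sparsity of a Jacobian or precision matrix, and rows not under study may be dense or even unidentified. For well-separated links the bias is of order $s\log p/n$, where $s$ is the sparsity of one row. For comparison, the exactly sparse case worked out by CHW has a remainder bound of order $s^{14}\log p/n$, with $s$ the sparsity of the whole system.

Fourth, we prove lower bounds that match these rates (Theorem 3.4).

Several earlier ideas are close to ours. Bacchiocchi et al. (2024) resolve tied variance ratios by zero restrictions at *known* positions; here the positions are unknown. Rothenhäusler et al. (2015) identify cyclic systems from variance shifts and use weak feedback to label the equations, but they require every pair of units to be distinguishable. Oh et al. (2026) use non-Gaussianity to recover the strongly connected components of a cyclic graph from $O(\log p)$ observations, by a search that is exponential in the component size. Pfister and Peters (2022) show that sparsity can replace missing instruments under rank conditions. Our estimator builds on the Dantzig selector (Candès and Tao, 2007), on $\ell_1$ minimization with one coordinate fixed (Spielman et al., 2012), and on debiasing with optimized weights (Javanmard and Montanari, 2014). The main new step is Lemma A.1(ii), by which stability confines the need for identifying variation to the true neighbours of a unit.

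We write $|v|_r$ for the $\ell_r$ norm of a vector, $v_S$ for a subvector and $e_j$ for a unit vector. For a matrix, $|\cdot|_\infty$ is the largest absolute row sum, $|\cdot|_{\max}$ the largest absolute entry and $|\cdot|_F$ the Frobenius norm. Let $\|X\|_r=(\mathsf E|X|^r)^{1/r}$, and let $\mathsf E_n$ be the average over $t=1,\dots,n$. The constants $c$ and $C$, and those implicit in $\lesssim$, depend only on $K$ and $\gamma$ in the assumptions below. A ratio with denominator zero is $+\infty$, and $p,n\ge2$.

Section 2 describes the model and the estimator, and Section 3 states the results. Appendix A contains the proofs. Appendix B verifies the examples and treats covariates, lags and common factors.

## 2 Model and Estimation

### 2.1 Model Specification

The outcomes $y_t\in\mathbb R^p$ satisfy
$$
y_t=Wy_t+\varepsilon_t,\qquad W_{jj}=0,\qquad |W|_\infty\le1-\gamma. \tag{2.1}
$$
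Let $w_j^\top$ be row $j$ of $W$, and put $A=(I-W)^{-1}$. As in CHW, we decompose $W=\bar W+\Delta$. Here $\bar W$ is a pre-specified, possibly dense, matrix with zero diagonal and rows $\bar w_j^\top$. The choice $\bar W=0$ means that nothing is known about the network.

We also observe *volatility shifters* $h_t=(h_{0,t},\dots,h_{q,t})^\top$, with $q\ge1$, such that
$$
\mathsf E(h_{l,t}\varepsilon_{j,t}\varepsilon_{k,t})=0\qquad\text{for } j\ne k,\quad l=0,\dots,q. \tag{2.2}
$$
Define
$$
d_j=\mathsf E(h_{0,t}\varepsilon_{j,t}^2),\qquad \lambda_{j,l}=\mathsf E(h_{l,t}\varepsilon_{j,t}^2)/d_j,\qquad \kappa_{jk}=|\lambda_j-\lambda_k|_\infty ,
$$
where $\lambda_j=(\lambda_{j,l})_{l=1}^q$ is the unknown *volatility profile* of unit $j$. Row $j$ is called *$\kappa$-separated* if $\Delta_{jk}=0$ whenever $\kappa_{jk}<\kappa$.

**Example 2.1 (Two regimes).** Let $q=1$ and $h_{0,t}=1$, and let $h_{1,t}$ indicate a turbulent regime. If the shocks are centred and uncorrelated within each regime, then (2.2) holds, and $\lambda_j$ is an increasing function of the variance ratio of shock $j$. The shocks may be Gaussian in each regime.

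**Example 2.2 (Volatility clustering).** Let the shocks be mutually independent martingale difference sequences. Take $h_{0,t}=1$ and $h_{l,t}=y_{l,t-1}^2$ for $l=1,\dots,p$. Then (2.2) holds, and
$$
\kappa_{jk}\ge\tfrac{\gamma}{4}\max(|\varrho_j|,|\varrho_k|)\quad (j\ne k),\qquad \varrho_j=\operatorname{Cov}(\varepsilon_{j,t}^2,\varepsilon_{j,t-1}^2)/d_j .
$$
Lagged squared returns can therefore identify a network for which lagged returns are useless, even if all shocks have the same law.

**Example 2.3 (Correlated effects).** Suppose that every shifter has mean zero. Then (2.2) and the profiles are unchanged when we add to $\varepsilon_t$ a centred vector independent of $(h_t,\varepsilon_t)$, whatever its covariance matrix.

Let $M_l=\mathsf E(h_{l,t}y_ty_t^\top)$. Then $M_l=AD_lA^\top$, where $D_0=\operatorname{diag}(d_k)$ and $D_l=\operatorname{diag}(d_k\lambda_{k,l})$ for $l\ge1$. The moment functions of equation $j$ are
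$$
g_{j,l}(\mu_l,w)=\mathsf E\{(h_{l,t}-\mu_lh_{0,t})\,y_t\,(y_{j,t}-w^\top y_t)\}=(M_l-\mu_lM_0)(e_j-w). \tag{2.3}
$$
We stack them over $l=1,\dots,q$ into $g_j(\mu,w)$, which vanishes at $(\lambda_j,w_j)$. The parameter space for the row is
$$
\mathcal B_j=\{w\in\mathbb R^p:\ e_j^\top w=0,\ |w|_1\le1\}.
$$

### 2.2 Estimation

Let $\hat M_l=\mathsf E_n(h_{l,t}y_ty_t^\top)$, and define $\hat g_j$ by substituting $\hat M_l$ in (2.3). Let $K$ be a bound on the profiles and $\tau>0$ a tuning parameter. Steps 1 and 2 estimate the network. Steps 3 to 5 are for inference and use a separation level $\kappa\in(0,1]$. Steps 4 and 5 also use a second half of the sample, $t=n+1,\dots,2n$.

1. **[Profiles]** For each $j$ and each $l\ge1$ separately, minimize $|\hat g_{j,l}(\mu_l,w)|_\infty$ over $w\in\mathcal B_j$ and over $\mu_l$ in a grid on $[-K,K]$ of mesh at most $1/n$. Let $\hat\lambda_{j,l}$ be a minimizing grid point.

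2. **[Estimation]** Compute
$$
\hat w_j\in\arg\min_{w\in\mathcal B_j}|w-\bar w_j|_1\quad\text{subject to}\quad|\hat g_j(\hat\lambda_j,w)|_\infty\le\tau . \tag{2.4}
$$
If the program is infeasible, return zero.

3. **[Screening]** Let $N_j=\{k:|\hat\lambda_j-\hat\lambda_k|_\infty\ge3\kappa/4\}$. Solve (2.4) again, requiring $w-\bar w_j$ to vanish outside $N_j$. Call the solution $\tilde w_j=(\tilde W_{jk})_k$.

4. **[Debiasing]** Put $\hat G_{j,l}=\hat M_l-\hat\lambda_{j,l}\hat M_0$. For a pair $(j,k)$ of interest, let $\hat\zeta_1,\dots,\hat\zeta_q\in\mathbb R^p$ minimize
$$
\tau\sum_{l=1}^q|\zeta_l|_1+\Big|\Big(\sum_{l=1}^q\hat G_{j,l}\zeta_l-e_k\Big)_{N_j}\Big|_\infty\quad\text{subject to}\quad\zeta_l^\top\hat M_0(e_j-\tilde w_j)=0\ \text{ for all } l. \tag{2.5}
$$
The debiased estimator is $\check W_{jk}=\tilde W_{jk}+n^{-1}\sum_{t=n+1}^{2n}X_{jk,t}$, where
$$
X_{jk,t}=\sum_{l=1}^q(h_{l,t}-\hat\lambda_{j,l}h_{0,t})(\hat\zeta_l^\top y_t)(y_{j,t}-\tilde w_j^\top y_t).
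$$

5. **[Inference]** For a set $\mathcal S$ of pairs, let $X_t=(X_{jk,t})_{(j,k)\in\mathcal S}$. Form the sums $U_1,\dots,U_m$ of $X_t$ over $m=\lfloor n/L\rfloor$ consecutive blocks of length $L=\lfloor n^{1/4}\rfloor$. With $\bar U$ their average, set
$$
\hat V=(mL)^{-1}\sum_{i=1}^m(U_i-\bar U)(U_i-\bar U)^\top. \tag{2.6}
$$
Let $\hat\sigma_{jk}^2$ be the diagonal entries of $\hat V$. Let $c_\alpha^*$ be the $(1-\alpha)$ quantile of $\max_{\mathcal S}|\mathcal G_{jk}|/\hat\sigma_{jk}$ for $\mathcal G\sim\mathsf N(0,\hat V)$. This is the Gaussian block multiplier bootstrap.

The optimization consists of polynomially many linear programs of polynomial size. The exponents do not depend on the sparsity or on the number of shifters.

## 3 Main Results

We use the following assumptions, with fixed $K\ge1$ and $\gamma\in(0,1)$.

**(A1)** (Stability) Model (2.1) holds.

**(A2)** (Shifters) Condition (2.2) holds, $K^{-1}\le d_j\le K$, and $|\lambda_j|_\infty\le K$ for all $j$.

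These two suffice for identification and for the oracle inequality. The remaining assumptions concern sampling.

**DEFINITION 3.1 (Dependence Adjusted Norm).** A vector process is *causal* if $X_t=F(\dots,\eta_{t-1},\eta_t)$ for i.i.d. random elements $\eta_t$. Let $X_t^*$ be $X_t$ with $\eta_0$ replaced by an independent copy. Define
$$
\|X_\cdot\|_r=\big\||X_0|_\infty\big\|_r+\sup_{i\ge0}\,(i+1)\sum_{t\ge i}\big\||X_t-X_t^*|_\infty\big\|_r .
$$

Let $P_n=\max(p,q,n)$, and let $c_0>0$ be a sufficiently small absolute constant.

**(A3)** (Dependency) The process $(h_t,\varepsilon_t)$ is causal. The dependence adjusted norm of order 12 is at most $K$ for each coordinate and at most $n^{c_0}$ for the whole vector. Moreover, $\log P_n\le n^{c_0}$.

**(A4)** (Nondegeneracy) For every $j$ and all fixed $\zeta_1,\dots,\zeta_q$, put $Z_t=\sum_l(h_{l,t}-\lambda_{j,l}h_{0,t})\zeta_l^\top y_t$. The long-run variance of $Z_t\varepsilon_{j,t}$ is at least $K^{-1}|\mathsf E(Z_ty_t)|_\infty^2$.

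Assumption (A4) says that an informative moment is not free of noise. It is used only for confidence intervals, and Appendix B.1 verifies it for exogenous volatility regimes.

### 3.1 Identification and Consistency

**THEOREM 3.1 (Global Identification).** *Assume (A1) and (A2). Let $\mu\in\mathbb R^q$ and $w\in\mathcal B_j$ satisfy $|g_j(\mu,w)|_\infty\le\epsilon$. Then*
$$
|\mu-\lambda_j|_\infty\le4K\epsilon/\gamma. \tag{3.1}
$$
*If also $|w-\bar w_j|_1\le|w_j-\bar w_j|_1$, then*
$$
|w-w_j|_1\le\frac4\gamma\sum_{k\ne j}\min\Big\{|\Delta_{jk}|,\ \frac{10K\epsilon}{\gamma^2\kappa_{jk}}\Big\}. \tag{3.2}
$$

For the moments (2.3), this is an identification condition of the kind that CHW assume in their (C2). Taking $\epsilon=0$ shows that every profile is identified, with the correct label, however many ties there are. If $\kappa_{jk}>0$ whenever $\Delta_{jk}\ne0$, then $(\lambda_j,w_j)$ is the unique zero of $g_j$ in $\mathbb R^q\times\mathcal B_j$ that minimizes $|w-\bar w_j|_1$. In particular, only misspecified links need to be separated.

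Neither requirement can be dropped. Theorem 3.4(i) shows that a link between two units with equal profiles cannot be estimated consistently. As for stability, take $p=2$. The networks $(W_{12},W_{21})=(1,-1)$ and $(-1,1)$ have row sums equal to one, and they generate the same outcomes from the shocks $(\varepsilon_1,\varepsilon_2)$ and $(\varepsilon_2,-\varepsilon_1)$ respectively.

The estimation error depends on the data only through the event
$$
\max_{0\le l\le q}|\hat M_l-M_l|_{\max}\le\delta. \tag{3.3}
$$

**LEMMA 3.1 (Concentration).** *Assume (A1).*

*(i) Suppose that $(h_t,\varepsilon_t)$ is i.i.d. over $t$, $|h_t|_\infty\le K$, and each $\varepsilon_{j,t}$ has sub-Gaussian norm at most $K$. If $n\ge\log(pq/\alpha)$, then (3.3) holds with $\delta=C\sqrt{\log(pq/\alpha)/n}$ with probability at least $1-\alpha$.*

*(ii) Under (A3), (3.3) holds with $\delta=\delta_n:=C\sqrt{\log P_n/n}$ with probability at least $1-Cn^{-1/2}$.*

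Define the oracle risk of row $j$ and the centrality of unit $k$ by
$$
\mathcal E_j(\delta)=\sum_{k\ne j}\min\Big\{|\Delta_{jk}|,\frac{\delta}{\kappa_{jk}}\Big\},\qquad \chi_k=\sum_{r\ge0}\sum_{i=1}^p(W_+^r)_{ik},
$$
where $W_+=(|W_{ik}|)_{i,k}$. We have $\chi_k\ge1$, and the average of the $\chi_k$ is at most $1/\gamma$. Hence only a small fraction of the units can have large centrality.

**THEOREM 3.2 (Oracle Inequality).** *Assume (A1) and (A2). Let $\hat M_0,\dots,\hat M_q$ be any matrices satisfying (3.3) with $\delta\ge1/n$, and take $\tau=22K\delta/\gamma^2$.*

*(i) For all $j$,*
$$
|\hat\lambda_j-\lambda_j|_\infty\le C\delta,\qquad|\hat w_j-w_j|_1\le C\,\mathcal E_j(\delta). \tag{3.4}
$$

*(ii) If $\delta\le c\kappa$, then every $\kappa$-separated row $j$ satisfies*
$$
|\tilde w_j-w_j|_1\le C\,\mathcal E_j(\delta),\qquad|\tilde W_{jk}-W_{jk}|\le C\chi_k\delta/\kappa\quad\text{for all } k.
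$$

In (3.4), each deviation from $\bar W$ costs the smaller of its own size and the noise level divided by its own separation. All other pairs cost nothing. Steps 1 and 2 achieve this without knowing the sparsity or the separations.

A $\kappa$-separated row with $s$ deviations thus has error at most $Cs\delta/\kappa$. Suppose further that all rows are $\kappa$-separated, centralities are bounded, and nonzero deviations have size at least $\beta$. In the setting of Lemma 3.1(i) with $q=1$, thresholding $\tilde W-\bar W$ then recovers the directed graph of $\Delta$ from $O(\log p/(\kappa\beta)^2)$ periods.

The next result covers variance ratios that are crowded together at random.

**COROLLARY 3.1 (One Generic Volatility Shift).** *Let $q=1$ and $\bar W=0$. Fix $W$, and draw $\lambda_1,\dots,\lambda_p$ independently from densities on $[-K,K]$ bounded by $K$. Suppose that, given the profiles, (A1), (A2) and the distributional conditions of Lemma 3.1(i) hold. Take $\delta$ from that lemma with $\alpha=1/n$. Then every row with at most $s$ links satisfies*
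$$
\mathsf E|\hat w_j-w_j|_1\le Cs\,(\log n)\sqrt{\log(pn)/n}.
$$

For bounded $s$, this gives consistency when $\log p=o(n/\log^2n)$. An unstructured system with two regimes requires $p=o(\sqrt n)$.

### 3.2 Inference Theory for the Debiased Estimator

Let $\mathcal S$ be a nonrandom set of pairs $(j,k)$ such that $\kappa_{jk}\ge\kappa$ and row $j$ is $\kappa$-separated. The links $W_{jk}$ may be zero. The model, $\mathcal S$ and $\kappa$ may all change with $n$. Put
$$
R_n=\max_{(j,k)\in\mathcal S}\chi_k/\kappa,\qquad\bar{\mathcal E}_n=\max_{(j,k)\in\mathcal S}\mathcal E_j(\delta_n).
$$

**THEOREM 3.3 (Simultaneous Inference).** *Assume (A1)–(A3) and $R_n\le n^{c_0}$, and take $\tau=22K\delta_n/\gamma^2$.*

*(i) For any single pair $(j,k)\in\mathcal S$,*
$$
|\check W_{jk}-W_{jk}|=O_{\mathrm P}\big(R_n\{n^{-1/2}+\delta_n\min(\bar{\mathcal E}_n,1)\}\big).
$$

*(ii) Suppose also that (A4) holds and*
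$$
R_n\,\bar{\mathcal E}_n\sqrt{\log P_n\,\log(2|\mathcal S|)}\to0. \tag{3.5}
$$
*Then $\max_{\mathcal S}\hat\sigma_{jk}=O_{\mathrm P}(R_n)$ and, for each $\alpha\in(0,1)$,*
$$
\mathrm P\big(\sqrt n\,|\check W_{jk}-W_{jk}|\le c_\alpha^*\hat\sigma_{jk}\ \text{ for all }(j,k)\in\mathcal S\big)\to1-\alpha .
$$

The conclusions hold along every sequence of models satisfying the conditions, so they are uniform. Suppose that $R_n$ and $|\mathcal S|$ are bounded and that the rows under study have at most $s$ deviations. Then (3.5) follows from $s\log P_n=o(\sqrt n)$.

### 3.3 Minimax Lower Bounds

The lower bounds hold in the simplest experiment with two regimes. Let $\bar W=0$, $q=1$ and $h_{0,t}=1$. The $n$ observations are i.i.d., the regime $h=h_{1,t}$ is uniform on $\{-1,1\}$, and
$$
\varepsilon_t\mid h\sim\mathsf N\big(0,\operatorname{diag}\{d_k(1+h\lambda_k)\}\big).
$$
Let $\mathcal P$ be the class of such models with $|W|_\infty\le1/2$ and with $d_k\in[1/2,2]$, $|\lambda_k|\le1/2$ and $\chi_k\le2$ for all $k$. Let $\mathcal P(s,\kappa)$ be the subclass in which every row has at most $s$ links, row 1 is $\kappa$-separated, and $\kappa_{12}\ge\kappa$.

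**THEOREM 3.4 (Lower Bounds).** *There are absolute constants $c>0$ and $p_0$ for which the following hold. Infima are over all estimators.*

*(i) Fix any profiles in $[-1/2,1/2]$ and any $b_2,\dots,b_p\ge0$ with $\sum_kb_k\le1$. Over the models in $\mathcal P$ with these profiles and with $|W_{1k}|\le b_k$ for all $k\ge2$,*
$$
\inf_{\hat w}\sup\mathsf E|\hat w-w_1|_1\ge c\sum_{k=2}^p\min\Big\{b_k,\frac1{\sqrt n\,\kappa_{1k}}\Big\}.
$$

*Now let $p\ge p_0$, $1\le s\le p^{1/3}$ and $n\ge\log p$.*

*(ii) For $0<\kappa\le1/4$,*
$$
\inf_{\hat w}\sup_{\mathcal P(s,\kappa)}\mathsf E|\hat w-w_1|_1\ge c\min\Big\{1,\frac s\kappa\sqrt{\frac{\log p}n}\Big\}.
$$

*(iii) With $r_n=n^{-1/2}+\min\{s\log p/n,\sqrt{\log p/n}\}$,*
$$
\inf_T\sup_{\mathcal P(s,1/4)}\mathrm P(|T-W_{12}|\ge c\,r_n)\ge1/4 .
$$

Part (i) shows that (3.4) has the correct form for every configuration of profiles, up to the factor $\sqrt{\log p}$, even when the profiles are known. Part (ii) shows that this factor is needed. When $p\ge n$ and $\log p\le n^{c_0}$, part (iii) and Theorem 3.3(i) together identify $r_n$ as the minimax rate for one link. In this range, root-$n$ estimation is possible exactly when $s\log p=O(\sqrt n)$.

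**REMARK 3.1 (Scope).** The choice of $\tau$ uses $K$ and $\gamma$, and inference requires a valid separation level $\kappa$. We do not claim optimal dependence on $\gamma$ or $\chi_k$, nor an efficient asymptotic variance. Theorem 3.2 is deterministic, so $\bar W$ may there be an observed adjacency matrix times an estimated coefficient. Theorem 3.3 treats $\bar W$ as fixed.

# Appendix

## A Detailed Proofs

### A.1 Some Useful Lemmas

Parts (i) and (iii) of the first lemma are standard consequences of diagonal dominance. Part (ii) takes the place of a restricted eigenvalue assumption.

**LEMMA A.1.** *Under (A1), the following hold.*

*(i) $|A|_\infty\le1/\gamma$, $A_{jj}\ge1/2$, and $|A_{ij}|\le(1-\gamma)A_{jj}$ for $i\ne j$.*

*(ii) For any $v\in\mathbb R^p$ and any index set $S$, the vector $u=A^\top v$ satisfies*
$$
\tfrac\gamma2|v|_1\le2|u_S|_1+|v_{S^c}|_1-|v_S|_1 .
$$

*(iii) Every principal submatrix $A_{NN}$ is invertible, and $|(A_{NN})^{-1}e_k|_1\le\chi_k$ for $k\in N$.*

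*Proof.* (i) The first bound follows from the Neumann series. Since $A=I+WA$, we have $|A_{ij}|\le(1-\gamma)\max_r|A_{rj}|$ for $i\ne j$. The column is nonzero, so its largest absolute entry is the diagonal one. The same identity gives $|A_{jj}-1|\le(1-\gamma)|A_{jj}|$, which forces $A_{jj}\ge1/2$.

(ii) Put $z=W^\top u$. Then $u=v+z$ and $|z|_1\le(1-\gamma)|u|_1$. Add the inequalities
$$
|u_{S^c}|_1\le|v_{S^c}|_1+|z_{S^c}|_1,\qquad|v_S|_1\le|u_S|_1+|z_S|_1 ,
$$
and then add $|u_S|_1$ to both sides. This gives $|u|_1-|z|_1\le2|u_S|_1+|v_{S^c}|_1-|v_S|_1$. The left side is at least $\gamma|u|_1$, and $|v|_1\le2|u|_1$.

(iii) The matrix $I-W_{N^cN^c}$ is invertible by the Neumann series. The Schur complement formula yields
$$
(A_{NN})^{-1}=I-W_{NN}-\sum_{r\ge0}W_{NN^c}(W_{N^cN^c})^rW_{N^cN}.
$$
The term with index $r$ is bounded entrywise in absolute value by $(W_+^{r+2})_{NN}$. Summing column $k$ proves the claim. ∎

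The next two lemmas are known.

**LEMMA A.2** (Zhang and Wu, 2017, Theorems 6.2 and 3.2, with four moments and decay exponent one). *Let $X_t\in\mathbb R^d$ be centred and causal, with long-run covariance matrix $V$. Suppose that $\max_a\|X_{a,\cdot}\|_2\le\Phi$ and $\|X_\cdot\|_4\le\Theta$.*

*(i) If $d\ge2$ and $x\ge C\{\Phi\sqrt{n\log d}+\Theta n^{1/4}(\log d)^{3/2}\}$, then*
$$
\mathrm P\Big(\Big|\sum_{t=1}^nX_t\Big|_\infty\ge x\Big)\le\frac{Cn(\log d)^2\Theta^4}{x^4}+C\exp\Big(-\frac{cx^2}{n\Phi^2}\Big).
$$

*(ii) There is an absolute $c_1>0$ with the following property. If $\max(\Theta,\log d)\le n^{c_1}$ and $\min_aV_{aa}$ is bounded away from zero, then for $\mathcal G\sim\mathsf N(0,V)$,*
$$
\sup_x\Big|\mathrm P\Big(\max_a\frac{|\sum_{t=1}^nX_{a,t}|}{\sqrt{nV_{aa}}}\le x\Big)-\mathrm P\Big(\max_a\frac{|\mathcal G_a|}{\sqrt{V_{aa}}}\le x\Big)\Big|\to0 .
$$

The growth conditions of their Theorem 3.2 compare fixed powers of the norms and of $\log(dn)$ with positive powers of $n$, so they hold for small $c_1$. A bounded $d$ is covered by repeating coordinates.

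**LEMMA A.3** (Chernozhukov et al., 2015, Theorems 2 and 3). *Let $\mathcal G$ and $\mathcal G'$ be centred Gaussian vectors in $\mathbb R^d$ with unit variances, and let $0<\epsilon<1$. Then $|\mathcal G|_\infty$ falls in any given interval of length $\epsilon$ with probability at most $C\epsilon\sqrt{\log(2d)}$. If the two covariance matrices differ entrywise by at most $\epsilon$, the Kolmogorov distance between $|\mathcal G|_\infty$ and $|\mathcal G'|_\infty$ is at most $C\epsilon^{1/3}\{\log(2d/\epsilon)\}^{2/3}$.*

We also need a crude bound on the block covariance estimator.

**LEMMA A.4.** *Let $X_t\in\mathbb R^d$ be causal, with $\|X_\cdot\|_4\le\Theta$ and long-run covariance matrix $V$. Then $\operatorname{Var}(\sum_{t=1}^nX_{a,t})\le n\|X_{a,\cdot}\|_2^2$, and the estimator (2.6) satisfies*
$$
\mathsf E|\hat V-V|_{\max}\le C\Theta^2n^{-1/4}\log(2dn).
$$

*Proof.* Let $T$ be a vector function of the innovations, and let $T^{(u)}$ be $T$ with $\eta_u$ resampled. The martingale differences of $T$ are $\mathsf E(T-T^{(u)}\mid\eta_u,\eta_{u-1},\dots)$. Apply the martingale inequality in the 2-smooth space $\ell_r$ with $r=2+\log\dim T$ (Pinelis, 1994). It gives
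$$
\mathsf E|T-\mathsf ET|_\infty^2\le C\log(2\dim T)\sum_u\mathsf E|T-T^{(u)}|_\infty^2. \tag{A.1}
$$
For scalar $T$, the factor in front of the sum can be replaced by one. For any nonnegative summable sequence $(\omega_t)$, we have $\sum_u(\sum_{t=1}^n\omega_{t-u})^2\le n(\sum_t\omega_t)^2$. These two facts give the variance bound.

For the second claim we may centre $X_t$, at the cost of doubling $\Theta$. Let $\omega_t=\||X_t-X_t^*|_\infty\|_4$, which is zero for $t<0$. Write $\hat V=V^\circ-\bar U\bar U^\top/L$, where $V^\circ=(mL)^{-1}\sum_iU_iU_i^\top$. By (A.1), $\mathsf E|\bar U|_\infty^2/L\lesssim\Theta^2\log(2d)/m$.

Since $\||U_i|_\infty\|_4\le L\Theta$, Hölder's inequality gives
$$
\big\||V^\circ-V^{\circ(u)}|_{\max}\big\|_2\le\frac{2\Theta}{m}\sum_{t=1}^{mL}\omega_{t-u}.
$$
Hence (A.1) yields $\mathsf E|V^\circ-\mathsf EV^\circ|_{\max}\lesssim\Theta^2\sqrt{L\log(2d)/m}$.

Finally, orthogonality of martingale differences bounds the autocovariances at lag $r$ by $\sum_t\omega_t\omega_{t+r}$. The sum of these bounds over $r\ge i$ is at most $\Theta^2/(i+1)$. Therefore
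$$
|\mathsf EV^\circ-V|_{\max}\le2\sum_{r\ge1}\min(1,r/L)\sum_t\omega_t\omega_{t+r}\le\frac2L\sum_{i=1}^L\frac{\Theta^2}{i+1}.
$$
The three bounds prove the claim. ∎

### A.2 Proofs of Section 3.1

**Proof of Theorem 3.1.** Let $x=A^\top(e_j-w)$. By (2.3),
$$
(I-W)\,g_{j,l}(\mu_l,w)=(D_l-\mu_lD_0)x .
$$
Because $|I-W|_\infty\le2$, it follows that
$$
d_k\,|\lambda_{k,l}-\mu_l|\,|x_k|\le2|g_{j,l}(\mu_l,w)|_\infty\qquad\text{for all }k,l. \tag{A.2}
$$
Lemma A.1(i) and $w\in\mathcal B_j$ give
$$
x_j\ge A_{jj}-|w|_1\max_{i\ne j}|A_{ij}|\ge\gamma A_{jj}\ge\gamma/2,\qquad|x|_\infty\le2/\gamma. \tag{A.3}
$$
Taking $k=j$ in (A.2) proves (3.1).

Now put $v=w-w_j$ and $u=A^\top v$. Since $A^\top(e_j-w_j)=e_j$, we have $x=e_j-u$. For $k\ne j$, therefore,
$$
\kappa_{jk}|u_k|\le\big(|\lambda_k-\mu|_\infty+|\mu-\lambda_j|_\infty\big)|x_k|\le2K\epsilon+\frac{8K\epsilon}{\gamma^2}\le\frac{10K\epsilon}{\gamma^2}. \tag{A.4}
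$$
Let $S=\{k\ne j:\kappa_{jk}|\Delta_{jk}|>10K\epsilon/\gamma^2\}$. The hypothesis $|w_j-\bar w_j+v|_1\le|w_j-\bar w_j|_1$ and the triangle inequality imply
$$
|v_{S^c}|_1-|v_S|_1\le2\sum_{k\notin S}|\Delta_{jk}|.
$$
By Lemma A.1(ii), $|v|_1\le(4/\gamma)\big(|u_S|_1+\sum_{k\notin S}|\Delta_{jk}|\big)$. Inserting (A.4) for $k\in S$ gives (3.2). ∎

**Proof of Lemma 3.1.** Let $Y_t$ be the vector of all products $h_{l,t}\varepsilon_{i,t}\varepsilon_{k,t}$. Since $|A|_\infty\le1/\gamma$,
$$
\max_l|\hat M_l-M_l|_{\max}\le\gamma^{-2}|\mathsf E_nY_t-\mathsf EY_t|_\infty .
$$
In case (i), the coordinates of $Y_t$ are sub-exponential, so Bernstein's inequality and a union bound apply.

In case (ii), telescoping the product and applying Hölder's inequality gives
$$
\max_a\|Y_{a,\cdot}\|_4\lesssim1,\qquad\|Y_\cdot\|_4\lesssim n^{3c_0}. \tag{A.5}
$$
Apply Lemma A.2(i) with $x=C\sqrt{n\log P_n}$ and $C$ large. For small $c_0$ this value is admissible, and both terms of the bound are $O(n^{-1/2})$. ∎

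**Proof of Theorem 3.2.** For $|\mu_l|\le K$ and $w\in\mathcal B_j$, (3.3) implies
$$
|\hat g_{j,l}(\mu_l,w)-g_{j,l}(\mu_l,w)|_\infty\le4K\delta. \tag{A.6}
$$
At the true row, $g_{j,l}(\mu_l,w_j)=d_j(\lambda_{j,l}-\mu_l)Ae_j$. Combining this with (A.2) and (A.3) gives, for every $w\in\mathcal B_j$,
$$
|g_{j,l}(\mu_l,w_j)|_\infty=d_jA_{jj}|\lambda_{j,l}-\mu_l|\le\frac2\gamma|g_{j,l}(\mu_l,w)|_\infty. \tag{A.7}
$$

Some grid point lies within $\delta$ of $\lambda_{j,l}$. By (A.6) and the equality in (A.7), the minimum in Step 1 is at most $5K\delta/\gamma$. The population moment at the minimizer is then at most $9K\delta/\gamma$. Applying (A.7) and (A.6) again yields
$$
|\hat\lambda_{j,l}-\lambda_{j,l}|\le\frac{36K^2\delta}{\gamma^2},\qquad|\hat g_{j,l}(\hat\lambda_{j,l},w_j)|_\infty\le\frac{22K\delta}{\gamma^2}=\tau .
$$
So $w_j$ is feasible in (2.4). Consequently $|\hat w_j-\bar w_j|_1\le|w_j-\bar w_j|_1$ and $|g_j(\hat\lambda_j,\hat w_j)|_\infty\le2\tau$. Theorem 3.1 with $\epsilon=2\tau$ proves (i).

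For (ii), choose $c$ so that all profile errors are at most $\kappa/8$. Then
$$
\{k:\kappa_{jk}\ge\kappa\}\subseteq N_j\subseteq\{k:\kappa_{jk}\ge\kappa/2\}. \tag{A.8}
$$
A $\kappa$-separated row therefore remains feasible in Step 3, and the $\ell_1$ bound follows as before.

Write $N=N_j$. The error $v=\tilde w_j-w_j$ vanishes outside $N$, so $u=A^\top v$ satisfies $u_N=(A_{NN})^\top v_N$. Hence $v_k=\{(A_{NN})^{-1}e_k\}^\top u_N$ for $k\in N$. By (A.4) and (A.8), $|u_N|_\infty\lesssim\delta/\kappa$. Lemma A.1(iii) completes the proof. ∎

**Proof of Corollary 3.1.** The loss is at most 2, so we may assume $\delta\le1/2$. The density of $\kappa_{jk}$ on $[0,2K]$ is at most $2K$. Thus
$$
\mathsf E\min(1,\delta/\kappa_{jk})\le2K\delta\{1+\log(2K/\delta)\}\lesssim\delta\log n .
$$
Sum this bound over the links of row $j$ and use (3.4). The event on which (3.3) fails contributes at most $2/n$. ∎

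### A.3 Proof of Theorem 3.3

Write $\delta=\delta_n$ and $R=R_n$. We work on the event (3.3), which depends only on the first half of the sample and has probability tending to one. Since $1/\kappa\le R$ and $R\delta\to0$, all of Theorem 3.2 applies for large $n$.

*Step 1: the debiasing weights.* Fix $(j,k)\in\mathcal S$. Write $N=N_j$, $G_l=M_l-\lambda_{j,l}M_0$ and $\tilde b=e_j-\tilde w_j$. Then $k\in N$ and $|\hat G_{j,l}-G_l|_{\max}\lesssim\delta$.

By (A.8), each $i\in N$ has an index $l(i)$ with $|\lambda_{i,l(i)}-\lambda_{j,l(i)}|\ge\kappa/2$. Put $z=(A_{NN})^{-1}e_k$ and
$$
\zeta_l^*=\sum_{i\in N:\ l(i)=l}\frac{z_i\,(e_i-w_i)}{d_i(\lambda_{i,l}-\lambda_{j,l})}.
$$
We have $G_l(e_i-w_i)=d_i(\lambda_{i,l}-\lambda_{j,l})Ae_i$. Hence $\sum_lG_l\zeta_l^*=\sum_{i\in N}z_iAe_i$, which agrees with $e_k$ on $N$. By Lemma A.1(iii), $\sum_l|\zeta_l^*|_1\le4KR$.

By (A.3), $\tilde b^\top\hat M_0\tilde b\ge\gamma^2/(4K)-4\delta\ge c$. Define
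$$
\alpha_l=\frac{\zeta_l^{*\top}\hat M_0\tilde b}{\tilde b^\top\hat M_0\tilde b},\qquad\text{so that}\quad|\alpha_l|\lesssim|\zeta_l^*|_1 .
$$
The vectors $\zeta_l^*-\alpha_l\tilde b$ are feasible in (2.5). Because $|\hat G_{j,l}\tilde b|_\infty\le\tau$, their objective value is at most $CR\delta$. The minimizer thus satisfies
$$
\sum_l|\hat\zeta_l|_1\lesssim R,\qquad\Big|\Big(\sum_lG_l\hat\zeta_l-e_k\Big)_N\Big|_\infty\lesssim R\delta. \tag{A.9}
$$

*Step 2: decoupling the two halves.* With $Y_t$ as in (A.5), we can write $X_t=\mathcal LY_t$. The matrix $\mathcal L$ depends only on the first half, and $|\mathcal L|_\infty\lesssim R$ by (A.9).

For $t>n$, construct $Y_t'$ by replacing all innovations up to time $n$ with one independent copy of that sequence. Put $X_t'=\mathcal LY_t'$. Replacing the innovations one at a time gives $\||Y_{n+t}-Y_{n+t}'|_\infty\|_4\le\|Y_\cdot\|_4/(t+1)$. Therefore
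$$
\sum_{t=n+1}^{2n}|X_t-X_t'|_\infty=O_{\mathrm P}(Rn^{3c_0}\log n). \tag{A.10}
$$
Conditionally on the first half, $X_t'$ is a stationary causal process. Each of its coordinates has fourth-order dependence adjusted norm at most $CR$, and $\|X'_\cdot\|_4\lesssim n^{4c_0}$. Let $\nu$ be its conditional mean and $V$ its conditional long-run covariance matrix, with diagonal entries $\sigma_{jk}^2$.

*Step 3: linearization.* Put $v=\tilde w_j-w_j$. We have $G_l(e_j-w_j)=0$ and $\hat\zeta_l^\top\hat M_0\tilde b=0$, so
$$
v_k+\nu_{jk}=\Big(e_k-\sum_lG_l\hat\zeta_l\Big)^\top v-\sum_l(\hat\lambda_{j,l}-\lambda_{j,l})\,\hat\zeta_l^\top(M_0-\hat M_0)\tilde b .
$$
The vector $v$ is supported on $N$, and $|v|_1\lesssim\min(\bar{\mathcal E}_n,1)$. Together with (A.9) and (A.10), this gives
$$
\check W_{jk}-W_{jk}=\frac1n\sum_{t=n+1}^{2n}(X'_{jk,t}-\nu_{jk})+r_{jk},
$$
where
$$
\max_{\mathcal S}|r_{jk}|=O_{\mathrm P}\big(R\delta\min(\bar{\mathcal E}_n,1)+R\delta^2+Rn^{3c_0-1}\log n\big). \tag{A.11}
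$$
By Lemma A.4, the leading term has conditional standard deviation at most $CR/\sqrt n$. The last two terms in (A.11) are of smaller order than this. Part (i) follows.

*Step 4: the variances.* Form $Z_t$ as in (A4), treating the weights $\hat\zeta_l$ as fixed. The $k$th coordinate of $\mathsf E(Z_ty_t)=\sum_lG_l\hat\zeta_l$ is $1+O(R\delta)$. The long-run variance of $Z_t\varepsilon_{j,t}$ is thus at least $1/(4K)$ for large $n$.

With all coefficients held fixed, $X_{jk,t}-Z_t\varepsilon_{j,t}$ is a linear combination of the coordinates of $Y_t$. Its coefficients have $\ell_1$ norm at most $CR(|v|_1+\delta)$, which tends to zero by (3.5). The long-run standard deviation is a seminorm, and it is bounded on each coordinate of $Y_t$. Hence $c\le\sigma_{jk}\le CR$ uniformly over $\mathcal S$.

*Step 5: the bootstrap.* Let $\hat V'$ be (2.6) computed from $X_t'$. Put $\epsilon_n=(mL)^{-1/2}\sum_t|X_t-X_t'|_\infty$. By the Cauchy–Schwarz inequality,
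$$
|\hat V-\hat V'|_{\max}\le2\epsilon_n|\hat V'|_{\max}^{1/2}+\epsilon_n^2 .
$$
Lemma A.4 and (A.10) now give $|\hat V-V|_{\max}=o_{\mathrm P}(n^{-1/5})$ when $c_0$ is small. By Step 4, the same rate holds for the correlation matrices and for $\max_{\mathcal S}|\hat\sigma_{jk}/\sigma_{jk}-1|$. In particular, $\max_{\mathcal S}\hat\sigma_{jk}=O_{\mathrm P}(R)$.

Let $F$ be the distribution function of $\max_{\mathcal S}|\mathcal G_{jk}|/\sigma_{jk}$ for $\mathcal G\sim\mathsf N(0,V)$. Lemma A.2(ii) applies along every sequence of matrices $\mathcal L$ that can occur on the event (3.3), and hence uniformly over them. The conditional distribution function of
$$
T_n=\max_{\mathcal S}\frac{\big|\sum_{t=n+1}^{2n}(X'_{jk,t}-\nu_{jk})\big|}{\sqrt n\,\sigma_{jk}}
$$
is therefore uniformly within $o(1)$ of $F$. In particular, $T_n=O_{\mathrm P}(\sqrt{\log(2|\mathcal S|)})$. By (A.11) and (3.5),
$$
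\max_{\mathcal S}\frac{\sqrt n\,|\check W_{jk}-W_{jk}|}{\hat\sigma_{jk}}=T_n+o_{\mathrm P}\big(1/\sqrt{\log(2|\mathcal S|)}\big).
$$
The anti-concentration bound in Lemma A.3 makes this remainder negligible. The comparison bound in the same lemma shows that, for each small fixed $\epsilon>0$,
$$
F^{-1}(1-\alpha-\epsilon)\le c_\alpha^*\le F^{-1}(1-\alpha+\epsilon)
$$
with probability tending to one. The coverage is thus within $\epsilon+o(1)$ of $1-\alpha$. Letting $\epsilon\downarrow0$ proves (ii). ∎

### A.4 Proof of Theorem 3.4

We begin with a family of models. Let $Q$ be an orthogonal matrix such that all absolute row and column sums of $Q-I$ are at most $1/4$. Put
$$
W=I-\operatorname{diag}(Q)^{-1}Q,\qquad d_k=Q_{kk}^{-2},\qquad\Lambda=\operatorname{diag}(\lambda_k).
$$
The absolute row and column sums of $W$ are at most $1/3$, and $d_k\in[1,16/9]$. So the model belongs to $\mathcal P$, and
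$$
y_t\mid h\sim\mathsf N(0,\,I+h\,Q^\top\Lambda Q).
$$
These covariance matrices have eigenvalues in $[1/2,3/2]$. The Kullback–Leibler divergence between the samples generated by $Q$ and $Q'$ is therefore at most
$$
Cn\,|Q^\top\Lambda Q-Q'^\top\Lambda Q'|_F^2. \tag{A.12}
$$
Below, $c_2\le1/5$ is a small absolute constant.

*Proof of (i).* We apply Assouad's lemma to an ordered product of plane rotations, a device also used by Bi et al. (2026). Relabel the units so that $\kappa_{12}\le\dots\le\kappa_{1p}$. Define
$$
\theta_k=c_2\min\Big\{b_k,\frac1{\sqrt n\,\kappa_{1k}}\Big\},\qquad J_k=e_1e_k^\top-e_ke_1^\top,\qquad O_k(\theta)=\exp(\theta J_k).
$$
For signs $\omega_k\in\{-1,1\}$, let $Q_\omega=O_2(\omega_2\theta_2)\cdots O_p(\omega_p\theta_p)$. The absolute row and column sums of $Q_\omega-I$ are at most $e^{c_2}-1\le1/4$. Multiplying out the first row gives
$$
W_{1k}=-\omega_k\,\frac{\sin\theta_k}{\prod_{i\ge k}\cos\theta_i},\qquad\theta_k\le|W_{1k}|\le\tfrac43\theta_k\le b_k .
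$$

Now flip the sign $\omega_k$. Let $U$ be the product of the factors preceding $O_k$, and put $H=U^\top(\Lambda-\lambda_1I)U$. The matrix $U$ acts only on coordinates $1,\dots,k-1$. By the ordering, $|He_1|_2\le\kappa_{1k}$ and $|He_k|_2=\kappa_{1k}$. Hence
$$
\Big|\frac{d}{d\theta}\,O_k(\theta)^\top HO_k(\theta)\Big|_F=|HJ_k-J_kH|_F\le2\sqrt2\,\kappa_{1k}.
$$
The factors following $O_k$ preserve the Frobenius norm. By (A.12), the two models have divergence at most $Cn\theta_k^2\kappa_{1k}^2\le Cc_2^2$. For small $c_2$, their total variation distance is at most $1/2$. Under a uniform prior on the signs, any estimator therefore has expected error at least $\theta_k/4$ in coordinate $k$. Summing over $k$ proves (i).

*Proof of (ii).* Take $\lambda_1=0$ and $\lambda_k=\kappa$ for $k\ge2$. Put $a=c_2\min\{1/s,\ \kappa^{-1}\sqrt{\log p/n}\}$. For a set $S\subseteq\{2,\dots,p\}$ of size $s$, let
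$$
\theta=a1_S,\qquad Q_S=\exp(e_1\theta^\top-\theta e_1^\top).
$$
The absolute row and column sums of $Q_S-I$ are at most $e^{sa}-1\le1/4$. All links lie within $S\cup\{1\}$, so the model belongs to $\mathcal P(s,\kappa)$. Its first row is $w_1=-(\tan|\theta|_2/|\theta|_2)\,\theta$.

With $x=Q_S^\top e_1$, we have $Q_S^\top\Lambda Q_S=\kappa(I-xx^\top)$ and $|x-e_1|_2\le|\theta|_2$. By (A.12), all pairwise divergences are at most $Cn\kappa^2sa^2\le Cc_2^2\,s\log p$.

The sparse Varshamov–Gilbert bound provides at least $\exp(cs\log p)$ sets whose pairwise symmetric differences have size at least $s/2$. The corresponding first rows are at $\ell_1$ distance at least $sa/2$ from one another. Fano's inequality proves (ii).

*Proof of (iii).* For the term $n^{-1/2}$, use the profiles from (ii) with $\kappa=1/4$, and compare $Q=I$ with $Q=O_2(c_2/\sqrt n)$. The total variation distance is at most $1/2$ by (A.12), while $W_{12}$ changes by at least $c_2/\sqrt n$.

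For the other term we adapt the mixture argument of Ren et al. (2015) and Cai and Guo (2017). The construction makes many weak common neighbours imitate a feedback loop in both regimes at once. Put
$$
a^2=\frac{\log p}{48n},\qquad m=\min\{s,\lfloor1/(4a)\rfloor\}\ge1,\qquad\beta=\frac{ma^2}2\le\frac1{32}.
$$
Then $\beta\ge c\min\{s\log p/n,\sqrt{\log p/n}\}$. Under both hypotheses below, $y_3,\dots,y_p$ are independent standard normal variables in each regime, and rows $3,\dots,p$ of $W$ are zero.

Under the null hypothesis, let
$$
W_{12}=W_{21}=\beta,\qquad d_1=d_2=(1-\beta^2)^2,\qquad\lambda_2=-\lambda_1=\tfrac14,
$$
with no other links. Given $h$, the covariance matrix of $(y_1,y_2)$ is
$$
\Sigma_h=\begin{pmatrix}1+\beta^2-h(1-\beta^2)/4&2\beta\\2\beta&1+\beta^2+h(1-\beta^2)/4\end{pmatrix}\succeq\tfrac12I .
$$

Under the alternative, draw a set $S\subseteq\{3,\dots,p\}$ of size $m$ uniformly at random. For $i=1,2$, let
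$$
y_i=a\sum_{k\in S}y_k+\varepsilon_i,\qquad d_i=(1-\beta)^2,\qquad\lambda_2=-\lambda_1=\frac{1+\beta}{4(1-\beta)} .
$$
Now $W_{12}=0$. Since $ma^2=2\beta$, the covariance matrix of $(y_1,y_2)$ given $h$ is again $\Sigma_h$. All these models belong to $\mathcal P(s,1/4)$.

Whiten $y$ by its covariance matrix under the null hypothesis. Under alternative $S$, the covariance matrix becomes $I+E_S$, where $E_S=a(x1_S^\top+1_Sx^\top)$. Here $x$ is supported on $\{1,2\}$ and $|x|_2^2\le4$, so $E_S$ has spectral norm at most $1/2$. Let $f_0$ and $f_S$ be the densities of one observation given $h$. A Gaussian integral gives
$$
\int\frac{f_Sf_{S'}}{f_0}=\det(I-E_SE_{S'})^{-1/2}=\frac1{1-a^2|x|_2^2\,|S\cap S'|}\le e^{8a^2|S\cap S'|}.
$$
The bound holds in both regimes, so it also holds after averaging over $h$.

For independent $S$ and $S'$, the overlap is hypergeometric, and its moment generating function is bounded by that of the corresponding binomial. The chi-squared divergence of the mixture from the null therefore satisfies
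$$
1+\chi^2\le\mathsf E\,e^{8na^2|S\cap S'|}\le\exp\Big(\frac{m^2p^{1/6}}{p-2}\Big)\le\exp\Big(\frac{p^{5/6}}{p-2}\Big).
$$
For $p\ge p_0$, the total variation distance is at most $1/2$. Any estimator then errs by at least $\beta/2$ with probability at least $1/4$ under one of the models. Taking the larger of the two lower bounds proves (iii). ∎

## B Supplementary Discussions

### B.1 Verification of the Examples

Consider Example 2.2. Given the past, distinct shocks are independent and centred, so (2.2) holds. Expanding $y_{l,t-1}^2$ and using independence across units gives
$$
\lambda_{j,l}=\mathsf E\,y_{l,t}^2+A_{lj}^2\varrho_j .
$$
By symmetry we may suppose that $A_{jj}^2|\varrho_j|\ge A_{kk}^2|\varrho_k|$. Taking $l=j$ and using Lemma A.1(i),
$$
\kappa_{jk}\ge\{1-(1-\gamma)^2\}A_{jj}^2|\varrho_j|\ge\tfrac\gamma4\max(|\varrho_j|,|\varrho_k|).
$$

Next we verify (A4) under exogenous volatility, assuming (A1)–(A3). Let $\varepsilon_{i,t}=\sigma_{i,t}\xi_{i,t}$, with $\sigma_{i,t}$ bounded away from zero. Suppose that the $\xi_{i,t}$ are i.i.d. over $i$ and $t$ and independent of the process $(h_t,\sigma_t)$. Let their law be fixed, with mean zero, variance one and $\operatorname{Var}(\xi^2)>0$.

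Conditionally on the process $(h_t,\sigma_t)$, we can write $Z_t=\sum_i\pi_{i,t}\xi_{i,t}$ with fixed coefficients. The products $Z_t\varepsilon_{j,t}$ are then independent over $t$, with variances
$$
\sigma_{j,t}^2\Big\{\sum_{i\ne j}\pi_{i,t}^2+\pi_{j,t}^2\operatorname{Var}(\xi^2)\Big\}.
$$
By the law of total variance, the long-run variance is at least a constant times $\mathsf EZ_t^2$. The Cauchy–Schwarz inequality gives (A4) for a suitable $K$.

### B.2 Fixed Effects, Covariates and Lags

Theorem 3.2 accepts any estimates satisfying (3.3), so it extends to richer models after a preliminary step. This subsection and the next concern estimation only.

Suppose that $y_t=Wy_t+\Pi x_t+\varepsilon_t$ with $|\Pi|_\infty\le K$. The vector $x_t$ may contain a constant, covariates and lagged outcomes. Assume that $|h_t|_\infty\le K$ and that all entries of
$$
\mathsf E_n(x_t\varepsilon_t^\top),\qquad\mathsf E_n(h_{l,t}x_t\varepsilon_t^\top),\qquad\mathsf E_n(h_{l,t}\varepsilon_t\varepsilon_t^\top)-D_l
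$$
are at most $\delta$ in absolute value.

Regress each $y_{i,t}$ on $x_t$ by least squares over the $\ell_1$ ball of radius $K/\gamma$. This ball contains the reduced-form coefficients. The residual vector is $u_t+r_t$, where $u_t=A\varepsilon_t$ and each $r_{i,t}$ is a linear combination of $x_t$ with coefficients of $\ell_1$ norm at most $2K/\gamma$. Optimality gives
$$
\mathsf E_nr_{i,t}^2\le2|\mathsf E_n(r_{i,t}u_{i,t})|\lesssim\delta .
$$
Also $|\mathsf E_n(h_{l,t}r_{i,t}u_{k,t})|\lesssim\delta$, and the Cauchy–Schwarz inequality gives $|\mathsf E_n(h_{l,t}r_{i,t}r_{k,t})|\lesssim\delta$. The moment matrices of the residuals therefore estimate $AD_lA^\top$ with entrywise error at most $C\delta$. Theorem 3.2 applies, with no sparsity assumption on $\Pi$.

### B.3 Common Factors with Changing Volatility

Suppose that $y_t=\Gamma f_t+A\varepsilon_t$, where the latent factors $f_t\in\mathbb R^r$ satisfy $\mathsf E(h_{l,t}f_t\varepsilon_t^\top)=0$. Their volatility may respond to the shifters. With $F_l=\mathsf E(h_{l,t}f_tf_t^\top)$ and $M_l=AD_lA^\top$, the moment matrices of the outcomes are $H_l=\Gamma F_l\Gamma^\top+M_l$. Let $\hat H_l$ estimate them with entrywise error at most $\delta$.

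Following Pesaran (2006), take a known $p\times r$ matrix $\Psi$ of averaging weights with $|\Psi|_{\max}\le K/p$, and put $T=\Psi^\top\Gamma$. Assume that $r$, all centralities, and the absolute entries of $\Gamma$, $F_l$, $F_0^{-1}$ and $T^{-1}$ are at most $K$.

Bounded centralities imply $|M_l|_\infty\lesssim1$, so $|M_l\Psi|_{\max}\lesssim1/p$. With $\delta'=\delta+1/p$, we obtain the entrywise expansions
$$
\hat H_l\Psi=\Gamma F_lT^\top+O(\delta'),\qquad\Psi^\top\hat H_l\Psi=TF_lT^\top+O(\delta').
$$
For small $\delta'$, it follows that $\hat\Gamma=\hat H_0\Psi(\Psi^\top\hat H_0\Psi)^{-1}$ equals $\Gamma T^{-1}+O(\delta')$. Hence
$$
\hat M_l=\hat H_l-\hat\Gamma\,\Psi^\top\hat H_l\Psi\,\hat\Gamma^\top
$$
satisfies $|\hat M_l-M_l|_{\max}\le C\delta'$. The oracle inequality (3.4) thus holds with $C(\delta+1/p)$ in place of $\delta$.
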